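\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\mm}{\mathsf m}
\newcommand{\ff}{\mathsf f}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aeff}{\alpha_{\rm eff}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf\boldmath MSSM Higgs-Boson Production in $WW$ Fusion:\\[2mm]
Two-Loop Supersymmetric QCD Corrections}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the prediction for $e^+e^-\to\bar\nu\nu\{h,H\}$ via $WW$ fusion in the Minimal Supersymmetric Standard Model (MSSM) from one to two loops. We derive the ${\cal O}(\alpha_t\alpha_s)$ squark and gluino corrections that are not contained in the effective Higgs mixing angle, treating vertex and propagator contributions at the same order. The result is analytic. It holds in the gaugeless limit through order $1/M^2$ in a common soft squark mass $M$, and it is exact in $M_H/m_t$ and $m_{\tilde g}/M$. For the light Higgs boson, the two-loop terms change the supersymmetric one-loop correction by roughly 20--90\% in our examples. For the heavy Higgs boson they include a complex term that survives for $M\to\infty$, and they can exceed the supersymmetric one-loop correction already at $M=1.5$~TeV. At this mass the absolute shifts of the normalized $WWh$ and $WWH$ couplings are of order $10^{-4}$ or less.
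\end{abstract}

\section{Introduction}

The couplings of Higgs bosons to $W$ bosons show directly which fields break the electroweak symmetry. At a high-energy lepton collider they are probed in
\begin{equation}
e^+e^-\to\bar\nu_e\nu_e\,W^*W^*\to\bar\nu_e\nu_e\,\Phi,\qquad \Phi=h,H .
\end{equation}
In the MSSM the lowest-order amplitudes are those of the Standard Model (SM) times $\sin(\beta-\alpha)$ for $h$ and $\cos(\beta-\alpha)$ for $H$. The second factor vanishes for $M_A\gg M_Z$, so that loops can dominate $H$ production. Part of the loop effects is obtained by replacing $\alpha$ with the angle $\aeff$ that diagonalizes the corrected mass matrix at zero momentum. The rest requires the $WW\Phi$ vertex and the momentum dependence of the self-energies.

Hahn, Heinemeyer and Weiglein~\cite{HHW} computed the one-loop fermion and sfermion corrections for both Higgs bosons (see also Ref.~\cite{EMS}). They found corrections of a few percent for $h$, and an enhanced $H$ cross section for light squarks and large $\mu$. Since then the full one-loop corrections have been obtained in the SM~\cite{SM1} and, for $h$, in the two-Higgs-doublet model~\cite{THDM}. The MSSM vertices have been studied at one loop for hadron colliders and for Higgs decays~\cite{MSSM1}. Their heavy-squark limit is known from one-loop matching to dimension-six operators~\cite{HLM,Kraml}.

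Beyond one loop, the gluon corrections to the top-quark loop are known for a light Higgs boson~\cite{KS} and for general kinematics~\cite{Ma}. Two-loop squark and gluino contributions are known for the Higgs self-energies~\cite{mh0,mhp}, the $\rho$ parameter~\cite{rho} and the Higgs self-couplings at zero momentum~\cite{BGS}. To our knowledge they have not been given for the $WWh$ and $WWH$ amplitudes. Existing predictions combine two-loop propagators with one-loop vertices, and such a mismatch of orders can produce large spurious effects~\cite{DP}.

In this paper we derive the missing ${\cal O}(\alpha_t\alpha_s)$ terms for heavy squarks. Our tools are standard: the equivalence theorem~\cite{ET}, the low-energy theorem~\cite{KS} and the large-mass expansion~\cite{Smirnov}. We obtain the gluon contribution from a function computed in Ref.~\cite{rho}, and we calculate the quartic-squark and gluino contributions directly.

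Section~2 fixes the notation and the approximations. Section~3 contains the calculation, with the results in Sect.~3.6. In Sect.~4 we evaluate them and compare with the literature. Section~5 gives our conclusions.

\section{The MSSM Higgs and squark sectors}

We take real parameters and $M_A\gg M_Z$. In the loops we neglect the electroweak gauge couplings and all Yukawa couplings except that of the top quark. In this gaugeless limit $M_W$ and $M_h$ count as small compared with $m_t$, while $M_H/m_t$ is arbitrary. The doublet $(\tilde t_L,\tilde b_L)$ and $\tilde t_R$ have a common soft mass $M$, as in the numerical analysis of Ref.~\cite{HHW}. We define
\begin{equation}
x=\frac{A_t-\mu\cot\beta}{M},\quad y=\frac{A_t+\mu\tan\beta}{M},\quad
\xi=-\cot\beta,\quad a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi}.
\end{equation}
We expand through order $1/M^2$ at fixed $x$, $y$ and $\mg/M$. Until Sect.~3.6 we set $M=1$ and work in Euclidean space with $d=4-2\ep$. A factor $e^{\gamma_E\ep}$ per loop is understood.

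It suffices to keep $h$, $\eta=H/v$ and one real component $v\varphi$ of the charged Goldstone field, where $v=246$~GeV. The Higgs fields then enter the coloured sector through two real isospin vectors,
\begin{equation}
\cH=\hat m_t(\vec n+\xi\eta\,\vec e\,),\qquad
\cF=\hat m_t(x\,\vec n+\xi y\,\eta\,\vec e\,),
\label{HF}
\end{equation}
with $\vec e=(1,0)$ and $\vec n=(1+h/v,\varphi)=|\vec n|(\cos\theta,\sin\theta)$. In the flavour space $(t_L,b_L,t_R)$ we introduce
\begin{equation}
\mm=\begin{pmatrix}0&\cH\\ \cH^T&0\end{pmatrix},\quad
\ff=\begin{pmatrix}0&\cF\\ \cF^T&0\end{pmatrix},\quad
P={\rm diag}(1,1,-1).
\end{equation}
The quark mass matrix is $\mm$. The squared squark mass matrix is ${\cal M}=1+U$ with $U=\mm^2+\ff$.

The parameters $\hat m_t$, $M$ and $A_t$ are $\overline{\rm DR}$ parameters at the scale $M$, and $m_t$ is the pole mass. The one-loop renormalization-group equations~\cite{MV} fix $\delta\mm=-2a\mm/\ep$ and $\delta{\cal M}=(a/\ep)(-4\mg^2-4\mm^2-2\ff+4\mg\mm)$. In units of $a/\ep$ these counter terms split as
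\begin{equation}
\begin{aligned}
\text{gluon:}&\quad \delta{\cal M}=-3{\cal M}, &\delta\mm&=-3\mm,\\
\text{quartic:}&\quad \delta{\cal M}=P{\cal M}P,\\
\text{gluino:}&\quad \delta{\cal M}=2-4\mg^2-2\mm^2+2\ff+4\mg\mm,&\delta\mm&=\mm .
\end{aligned}
\label{ct}
\end{equation}
With $N=3$, the quark and squark loops are measured by
\begin{equation}
\delta_t=\frac{Nm_t^2}{16\pi^2v^2},\qquad K=\frac{N\hat m_t^4}{16\pi^2v^2M^2}.
\end{equation}
In two-loop terms $\hat m_t$ and $m_t$ need not be distinguished.

\section{The process $e^+e^-\to\bar\nu_e\nu_e\{h,H\}$}

\subsection{Reduction to an effective coupling}

Between the conserved lepton currents $J_{1,2}$, the $WW\Phi$ vertex consists of a term $gM_W\,\kappa(q_1^2,q_2^2)\,J_1\!\cdot\!J_2$ and of terms bilinear in the field strengths $q_i^{[\mu}J_i^{\nu]}$. For $g\to0$ at fixed $v$, the squared $W$ propagators restrict the virtualities to $|q_i^2|\sim M_W^2$. The field strengths vanish in the forward direction, where $J_i\propto q_i$, so their contribution carries an extra factor $M_W^2$, up to logarithms. The corrections to the $W$ propagators and $e\nu W$ vertices become those of muon decay. Hence
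\begin{equation}
\sigma_\Phi=|\kappa_\Phi|^2\,\sigma^0_{\rm SM}(M_\Phi),\qquad\kappa_\Phi=\kappa(0,0),
\label{sigma}
\end{equation}
where $\sigma^0_{\rm SM}$ is the SM Born cross section for $WW$ fusion, expressed through $G_F$.

By gauge invariance, $\kappa_\Phi$ is the coefficient in $\frac{v^2}{2}(1+2\kappa_\Phi\Phi/v)(\partial\theta-\frac g2W)^2$. It can therefore be read off from the amplitude with two on-shell Goldstone bosons~\cite{ET}. We write
\begin{equation}
\kappa_h=\sin(\beta-\aeff)+\Delta\kappa_h,\qquad
\kappa_H=\cos(\beta-\aeff)+\Delta\kappa_H .
\label{kappa}
\end{equation}

For $h$ the two-derivative Lagrangian ${\cal L}=Z_\theta(\partial\theta)^2+Z_n(\partial|\vec n|)^2$ is sufficient. It gives $\kappa_h=Z_\theta'/(2\sqrt{Z_\theta Z_n})$, where the prime is the derivative with respect to $|\vec n|$. At tree level $Z_\theta=v^2|\vec n|^2/2$ and $Z_n=v^2/2$, so
\begin{equation}
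v^2\Delta\kappa_h=\delta Z_\theta'-\delta Z_\theta-\delta Z_n .
\label{kh}
\end{equation}
This is the low-energy theorem of Ref.~\cite{KS}.

For $H$ we use that the tree-level Higgs action is quadratic in the gaugeless limit. To first order in $\alpha_t$, and to any order in $\alpha_s$, the amplitude is then the loop-induced action evaluated on free fields, $\Box\varphi=0$ and $\Box\eta=M_H^2\eta$. Its cubic part can be written as
\begin{equation}
{\cal L}=\tfrac12v^2M_{hH}^2\,\eta\varphi^2+v^2\Delta\kappa_H\,\eta(\partial\varphi)^2 .
\label{kH}
\end{equation}
The first term comes from the effective potential. The part of the potential linear in $\eta$ is $\eta\,(\vec e\cdot\vec n)$ times a function of $\vec n^2$ that vanishes at $\vec n^2=1$. Thus $M_{hH}^2$ is the off-diagonal element of the mass matrix at zero momentum. On shell, $\eta(\partial\varphi)^2$ is equivalent to $\frac12M_H^2\eta\varphi^2$. The first term therefore gives $M_{hH}^2/M_H^2$, which is the loop contribution to $\cos(\beta-\aeff)$, known at two loops~\cite{mh0}.

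Two-derivative terms quadratic in the Higgs doublets contribute to neither Eq.~(\ref{kh}) nor Eq.~(\ref{kH}). The field renormalization therefore drops out.

\subsection{Higher-order corrections}

Let $G=(-\Box+{\cal M})^{-1}$, $S=(\slashed\partial+\mm)^{-1}$ and $S_{\tilde g}=(\slashed\partial-\mg)^{-1}$. The one-loop action is $N\,{\rm Tr}\ln G^{-1}-\frac N2{\rm Tr}\ln S^{-1}$. At ${\cal O}(\alpha_s)$ there are four graphs. Two describe gluon exchange inside the quark loop and inside the squark loop. The other two come from the squark $D$ term and from gluino exchange:
\begin{align}
\Gamma_4&=\tfrac12g_s^2C_FN\int_1\tr\,[P\,G(1,1)\,P\,G(1,1)],\label{G4}\\
\Gamma_{\tilde g}&=g_s^2C_FN\int_{1,2}\tr\,[G(1,2)\,S(2,1)\,S_{\tilde g}(1,2)].\label{Gg}
\end{align}
The arguments are space-time points, and the last trace includes Dirac indices. The chiral projectors in Eq.~(\ref{Gg}) have given a factor $\frac12$. Their $\gamma_5$ part cannot contribute with only two independent external momenta. For constant fields, Eqs.~(\ref{G4}) and (\ref{Gg}) give the corresponding terms of the two-loop potential, Eq.~(28) of Ref.~\cite{BGSS}.

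We write $\Delta\kappa_\Phi=\Delta\kappa_\Phi^t+\Delta\kappa_\Phi^{\rm SUSY}$. The first term is the quark loop with gluon exchange, expressed through the pole mass. It is given by SM diagrams~\cite{KS,Ma}, with a factor $\xi$ for the $H$ vertex. We calculate the second term.

If all loop momenta are of order $M$, the relevant terms have four fields and two derivatives. They are sums of expressions
\begin{equation}
{\cal L}=\frac{N}{16\pi^2}\sum_{i<j}R_{ij}\,\partial_i\!\cdot\!\partial_j\,
\tr(\Lambda_1\Lambda_2\Lambda_3\Lambda_4),\qquad\Lambda_i\in\{\mm,\ff\},
\label{word}
\end{equation}
where $\partial_i$ acts on $\Lambda_i$. Thus $R_{ij}$ is the coefficient of $p^2$ when a momentum $p$ enters at leg $i$ and leaves at leg $j$. Let
\begin{equation}
R_A=R_{12}+R_{23}+R_{34}+R_{14},\quad R_D=R_{13}+R_{24},\quad R_i=\sum_{j\ne i}R_{ij}.
\end{equation}
In terms of the vectors (\ref{HF}) the trace is $(\Lambda_1\!\cdot\!\Lambda_2)(\Lambda_3\!\cdot\!\Lambda_4)+(\Lambda_2\!\cdot\!\Lambda_3)(\Lambda_4\!\cdot\!\Lambda_1)$. Two Goldstone bosons must therefore sit on adjacent legs.

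For $h$, up to a common factor, $\delta Z_\theta=R_A|\vec n|^4$ and $\delta Z_n=2(R_A+R_D)|\vec n|^2$. For $H$, put $\eta$ on leg 3 and $\varphi$ on legs 1 and 2. Integration by parts gives $(R_{12}-R_{13}-R_{23})\,\eta(\partial\varphi)^2$. Adding the term with $\varphi$ on legs 4 and 1 turns the coefficient into $R_A-2R_3$. A trace with $n$ factors $\ff$ thus contributes
\begin{equation}
\Delta\kappa_h=K\,c_h\,x^n,\qquad
\Delta\kappa_H=\xi K\,(c_m\,x^n+c_f\,x^{n-1}y),
\label{proj}
\end{equation}
where
\begin{equation}
\begin{gathered}
c_h=R_A-2R_D,\\
c_m=\sum_{\Lambda_i=\mm}(R_A-2R_i),\qquad
c_f=\sum_{\Lambda_i=\ff}(R_A-2R_i).
\end{gathered}
\label{cdef}
\end{equation}
We collect these coefficients in vectors $\vec c_n=(c_h,c_m,c_f)$.

\subsection{Squark loops with gluon exchange and quartic couplings}

The one-loop graph and the gluon graph do not involve $P$. In units of $N/16\pi^2$, their two-derivative action is
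\begin{multline}
\sum_{i,j}f(m_i^2,m_j^2)\,|(\partial U)_{ij}|^2=\alpha_2\tr(\partial U)^2+\alpha_3\tr U(\partial U)^2\\
+\alpha_4\tr U^2(\partial U)^2+\alpha_4'\tr(U\partial U)^2+\dots,
\label{blind}
\end{multline}
where $i,j$ label the eigenstates of ${\cal M}$. Equation~(\ref{cdef}) gives
\begin{equation}
\vec c_0=-2\alpha_2(1,4,0),\quad\vec c_2=-\alpha_3(1,2,6),\quad
\vec c_4=(\alpha_4-2\alpha_4',\,0,\,-4\alpha_4').
\label{alphac}
\end{equation}

At one loop, take the term of ${\rm Tr}\ln G^{-1}$ with $l$ insertions of $U$. A pair of insertions separated by $r$ propagators has the $p^2$ coefficient $(-1)^l\,r(l-r)\,\Gamma(l-1+\ep)/[l\,(l+1)!]$. Through ${\cal O}(\ep)$ this gives $\alpha_2=\frac1{12}$, $\alpha_3=-\frac{1+\ep}{12}$ and $(\alpha_4,\alpha_4')=(1+\frac32\ep)(\frac1{20},\frac1{30})$. Hence
\begin{equation}
\vec c_0^{\,(1)}=-\tfrac16(1,4,0),\quad
\vec c_2^{\,(1)}=\tfrac{1+\ep}{12}(1,2,6),\quad
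\vec c_4^{\,(1)}=-\tfrac{2+3\ep}{120}(1,0,8).
\label{one}
\end{equation}

For gluon exchange, consider a local rotation between two mass eigenstates. It is equivalent to a pure-gauge vector field. Therefore $4(m_1^2-m_2^2)^2f$ equals the function that describes the vector-boson self-energy at zero momentum. By Eqs.~(9), (20) and (21) of Ref.~\cite{rho}, this function is $F_0+2aF_1$, evaluated at the squared pole masses $X,Y$, with
\begin{align}
F_0&=X+Y-\frac{2XY}{X-Y}\ln\frac XY,\nonumber\\
F_1&=X+Y-\frac{2XY}{X-Y}\ln\frac XY\Big[2+\frac XY\ln\frac XY\Big]\\
&\quad+\frac{(X+Y)X^2}{(X-Y)^2}\ln^2\frac XY-2(X-Y)\,{\rm Li}_2\Big(1-\frac XY\Big).\nonumber
\end{align}
For arguments $m^2e^{\pm\psi}$ one finds $F_0=m^2(\frac43\psi^2+\frac2{45}\psi^4+\dots)$ and $F_1=m^2(6\psi^2+\frac19\psi^4+\dots)$.

The gluon shifts a running $m_i^2$ to the pole value $m_i^2[1+a(7-3\ln m_i^2)]$. In terms of running masses, the ${\cal O}(a)$ coefficient is therefore $(7-3\ln m^2-3\psi\partial_\psi)F_0+2F_1$. Dividing by $16m^4\sinh^2\psi$, we obtain to second order in $U$
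\begin{equation}
m^2f=\tfrac1{12}-\tfrac1{40}\psi^2+a\big[\tfrac56-\tfrac14\ln m^2-\tfrac5{18}\psi^2\big].
\end{equation}
The ${\cal O}(a)$ part gives $(\alpha_2,\alpha_3,\alpha_4,\alpha_4')=(\frac56,-\frac{13}{12},\frac{53}{72},\frac{17}{36})$. From now on we omit the factor $a$ in all two-loop vectors. Then
\begin{equation}
\vec c_0^{\,g}=-\tfrac53(1,4,0),\quad
\vec c_2^{\,g}=\tfrac{13}{12}(1,2,6),\quad
\vec c_4^{\,g}=(-\tfrac5{24},0,-\tfrac{17}9).
\label{gluon}
\end{equation}

In Eq.~(\ref{G4}) the counter term subtracts the pole of each $G(1,1)$. At two-derivative order, one of the two factors carries no derivative. The graph then equals the variation of the one-loop action (\ref{blind}) under
\begin{equation}
\delta{\cal M}=a\,P{\cal M}(\ln{\cal M}-1)P
=a\big[-1+\tfrac12\ff^2-\tfrac12\{\mm^2,\ff\}+\tfrac16\ff^3+\dots\big].
\end{equation}
The constant gives $(1+\frac n2)\,\vec c_n^{\,(1)}$. The $\ff^2$ term gives $-\frac16(1,2,2)$ for $n=2$ and $\frac1{24}(1,0,8)$ for $n=4$. The last two terms give $(0,0,\frac23)$ for $n=2$ and $(0,0,-\frac19)$ for $n=4$. The sum is
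\begin{equation}
\vec c_0^{\,q}=-\tfrac16(1,4,0),\quad
\vec c_2^{\,q}=(0,0,\tfrac43),\quad
\vec c_4^{\,q}=(-\tfrac1{120},0,-\tfrac8{45}).
\label{quartic}
\end{equation}

\subsection{Gluino exchange: the hard region}

The large-mass expansion of Eq.~(\ref{Gg}) has two contributions~\cite{Smirnov}. In the hard region both loop momenta are of order $M$. In the soft region the quark momentum is of order $m_t$ or $M_H$.

A hard graph $(\nu,j)$ has $\nu$ squark propagators, and $j$ insertions of $\mm$ on a massless quark line. Nine types of graph have four fields; they are listed in Table~\ref{tab1}. For each pair of legs we route $p$ through $r$ squark propagators and through part of the quark line, but never through the gluino.

We give the gluino the Feynman parameter $\bar z=1-z$. The squark propagators share $z$, and those carrying $p$ share $zt$. The remaining parameter integrals produce the averages
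\begin{equation}
\overline{t}=\frac r\nu,\qquad\overline{t^2}=\frac{r(r+1)}{\nu(\nu+1)},\qquad
\tau\equiv\overline{t(1-t)}=\frac{r(\nu-r)}{\nu(\nu+1)}.
\label{avg}
\end{equation}
We integrate over the gluino momentum and shift the quark momentum $k$ by $-tp$. With $D_z=z+\bar z\mg^2$, and in units of $aN/16\pi^2$, the graph is the $t$ average of
\begin{equation}
(-1)^{\nu+j-1}\frac{\Gamma(\nu-1+\ep)}{\Gamma(\nu)}\int_0^1\!dz\,z^{\nu-1}\!\int\!\frac{d^dk}{\pi^{d/2}}\,
\frac{\tr\big\{\prod_{l=1}^{j+1}[i(\slashed k+s_l\slashed p)]^{-1}(-iz\slashed k-\mg)\big\}}
{[D_z+z\bar zk^2+zt(1-t)p^2]^{\nu-1+\ep}} .
\label{graph}
\end{equation}
Here $s_l=1-t$ if the $l$-th quark propagator carries $p$, and $s_l=-t$ otherwise.

Let $b=\lceil j/2\rceil$ and $o=2b-j\in\{0,1\}$. At $p=0$ the Dirac trace is $4(-1)^{b+j+1}z^{1-o}\mg^{o}/(k^2)^b$. To expand it, write $\slashed k+s\slashed p=\slashed k(1+s\zeta)$. The matrix $\zeta$ behaves as a complex number, with $|\zeta|^2=p^2/k^2$, ${\rm Re}\,\zeta=k\!\cdot\!p/k^2$ and $\zeta\slashed k=\slashed k\zeta^*$. The trace is thus multiplied by
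\[
{\rm Re}\prod_{l\ \rm odd}(1+s_l\zeta)^{-1}\prod_{l\ \rm even}(1+s_l\zeta^*)^{-1}.
\]
The angular average of ${\rm Re}\,\zeta^2$ is $(2/d-1)p^2/k^2$. The factor therefore averages to $1+w\,p^2/k^2$, with
\begin{equation}
w=s_{\rm o}s_{\rm e}-\frac{1-u}{4}\Big(s_{\rm o}^2+s_{\rm e}^2+\sum_ls_l^2\Big),\qquad u=\frac{\ep}{2-\ep}.
\label{w}
\end{equation}
Here $s_{\rm o}$ and $s_{\rm e}$ are the sums of the $s_l$ over odd and even $l$.

The $k$ integral is now elementary. With $\ell=\nu+b-2$, the coefficient of $p^2$ is
\begin{multline}
R=4(-1)^{\nu+j+b}\mg^{o}\,\frac{\Gamma(\ell+2\ep)\Gamma(1-b-\ep)}{\Gamma(\nu)\Gamma(2-\ep)}\\
\times\int_0^1dz\,\frac{z^{\nu+j-b-1+\ep}\,\bar z^{\,b-1+\ep}}{D_z^{\ell+2\ep}}
\Big[\overline w+(b-1+\ep)\frac{\tau}{\bar z}\Big].
\end{multline}
This is Euler's integral, continued analytically in $\ep$. Let $\vec c^{\,w}$ and $\vec c^{\,\tau}$ be the vectors obtained by inserting $\overline w$ and $\tau$ for $R_{ij}$ in Eq.~(\ref{cdef}), summed over all orderings of the squark insertions. With $\lambda=\nu+j-1+2\ep$, the graph contributes
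\begin{align}
\vec c(\nu,j)&=C\,\mg^{o}\Big[\vec c^{\,w}\,{}_2F_1(\ell+2\ep,b+\ep;\lambda+1;1-\mg^2)\nonumber\\
&\hspace{18mm}+\lambda\,\vec c^{\,\tau}\,{}_2F_1(\ell+2\ep,b-1+\ep;\lambda;1-\mg^2)\Big],\label{master}\\
C&=(-1)^{\nu+j}\frac{4\pi}{\sin\pi\ep}\,
\frac{\Gamma(\ell+2\ep)\,\Gamma(\nu+j-b+\ep)}{\Gamma(\nu)\,\Gamma(2-\ep)\,\Gamma(\lambda+1)}.\nonumber
\end{align}

As an example take the graph $(3,2)$, with trace $\tr(\ff\ff\mm\mm)$. Equations~(\ref{avg}) and (\ref{w}) give
\[
\begin{array}{l|cccc}
\text{pair}&r&(s_1,s_2,s_3)&\overline w&\tau\\\hline
\ff\ff&1&(-t,-t,-t)&u/3&1/6\\
\mm\mm&0&(0,1,0)&-(1-u)/2&0\\
\mm\ff,\ \text{adjacent (two)}&1&(1-t,-t,-t)&-(1-u)/3&1/6\\
\mm\ff,\ \text{opposite (two)}&2&(1-t,-t,-t)&-1/6+u/2&1/6
\end{array}
\]
Inserting these values into Eq.~(\ref{cdef}) gives the row $(3,2)$ of Table~\ref{tab1}. The other rows follow in the same way. Two fields in the same insertion $\mm^2$ have $R_{ij}=0$.

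\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc|c|c|c}
$n$&$(\nu,j)$&squark line&$\vec c^{\,w}$&$\vec c^{\,\tau}$&$\ep\,C$\\\hline
0&(3,0)&$\mm^2,\mm^2$&$\frac{1-u}6(1,4,0)$&$-\frac13(1,4,0)$&$-2(1-\frac12\ep)$\\
0&(2,2)&$\mm^2$&$\frac13(-u,\,6-10u,\,0)$&$-\frac13(1,4,0)$&$\frac43(1-\frac76\ep)$\\
0&(1,4)&--&$\frac12(-3-u,\,-16u,\,0)$&$0$&$-\frac13(1-\frac53\ep)$\\
1&(3,1)&$\mm^2,\ff$&$(-\frac u3,\,4-3u,\,-u)$&$-\frac13(1,5,3)$&$\frac23(1+\frac56\ep)$\\
1&(2,3)&$\ff$&$\frac12(-3-u,\,1-9u,\,\frac13-3u)$&$(0,0,-\frac23)$&$-\frac13(1+\frac13\ep)$\\
2&(4,0)&$\mm^2,\ff,\ff$&$\frac{1-u}4(1,2,6)$&$-\frac12(1,2,6)$&$\frac23(1+\frac76\ep)$\\
2&(3,2)&$\ff,\ff$&$(-\frac{1+u}2,\,\frac{5-7u}3,\,-\frac{1+5u}3)$&$-\frac16(1,2,6)$&$-\frac12(1+\frac23\ep)$\\
3&(4,1)&$\ff,\ff,\ff$&$\frac1{10}(-3u,\,20-11u,\,-13u)$&$-\frac15(1,2,6)$&$-\frac13(1+\frac53\ep)$\\
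4&(5,0)&$\ff,\ff,\ff,\ff$&$\frac{1-u}{10}(1,0,8)$&$-\frac15(1,0,8)$&$-\frac13(1+\frac{23}{12}\ep)$
\end{tabular}
\caption{The hard gluino graphs. The last column is given through ${\cal O}(\ep)$.}
\label{tab1}
\end{table}

Next we insert the gluino counter term (\ref{ct}) into the one-loop squark action. The vector $\vec c_n^{\,(1)}$ multiplies $(M^2)^{-1-n/2-\ep}$, and the term $4\mg\mm$ shifts both $x$ and $y$. This gives
\begin{equation}
\begin{gathered}
\vec c_n^{\,\rm ct}=\frac1\ep\Big[(4\mg^2-2)\big(1+\tfrac n2+\ep\big)+3n-4\Big]\vec c_n^{\,(1)},\qquad n=0,2,4,\\
\vec c_1^{\,\rm ct}=\frac{2\mg(1+\ep)}{3\ep}(1,5,3),\qquad
\vec c_3^{\,\rm ct}=-\frac{\mg(4+6\ep)}{15\ep}(1,2,6).
\end{gathered}
\label{cct}
\end{equation}
For $\mg=M$ the hypergeometric functions equal one. The sum of Eqs.~(\ref{master}) and (\ref{cct}) is then
\begin{equation}
\begin{aligned}
\vec c_0&=\tfrac1\ep(\tfrac12,\tfrac83,0)+(\tfrac{13}{36},\tfrac43,0),\\
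\vec c_1&=\tfrac1\ep(\tfrac12,\tfrac52,\tfrac56)+(-\tfrac7{36},\tfrac14,-\tfrac{13}{36}),\\
\vec c_2&=\tfrac1\ep(\tfrac14,-\tfrac56,\tfrac16)+(-\tfrac38,-\tfrac{47}{36},-\tfrac{125}{36}),\\
\vec c_3&=\tfrac1\ep(0,-\tfrac23,0)+(\tfrac{41}{180},-\tfrac{103}{180},\tfrac{77}{60}),\\
\vec c_4&=(\tfrac{77}{360},0,\tfrac{77}{45}).
\end{aligned}
\label{hard}
\end{equation}
The remaining poles are infrared and must cancel against the soft region.

\subsection{Gluino exchange: the soft region}

We first need the one-loop quark action. Let $\Delta=1/\ep+L$ with $L=\ln(M^2/m_t^2)$, and write $\cH=(m_t+\delta\cH_t,\cH_b)$. In units of $N/16\pi^2$,
\begin{equation}
{\cal L}_q\supset(\Delta+\Pi)(\partial\,\delta\cH_t)^2+(\Delta+\tfrac12)(\partial\cH_b)^2
+m_t\Big(4\Delta+\frac{M_H^2}{2m_t^2}T\Big)\delta\cH_t\cH_b^2 ,
\label{Lq}
\end{equation}
where $\delta\cH_t$ carries the invariant mass $M_H$ and the $\cH_b$ are light-like.

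The first term is the momentum-dependent part of $(4m_t^2-M_H^2)B_0(M_H^2;m_t,m_t)$. The last is the $ttb$ triangle. Its numerator is proportional to $m_t\,k\cdot(k_1+k_2)$, with $k$ the bottom and $k_{1,2}$ the top momenta. Cancelling propagators reduces it to $2m_t[B_0(M_H^2;m_t,m_t)+B_0(0;m_t,0)+m_t^2C_0]$. With $\sin^2\vartheta=(M_H^2+i0)/4m_t^2$, the three terms in the bracket are $\Delta+2-2\vartheta\cot\vartheta$, $\Delta+1$ and $-\vartheta^2/\sin^2\vartheta$. Thus
\begin{equation}
\Pi=-2\cot^2\!\vartheta\,(1-\vartheta\cot\vartheta),\qquad
T=\frac{3-2\vartheta\cot\vartheta}{\sin^2\vartheta}-\frac{\vartheta^2}{\sin^4\vartheta}.
\label{PT}
\end{equation}
For $M_H\to0$ one has $\Pi\to-\frac23$ and $T\to\frac13$.

Now let the left-handed quarks also couple to an external isospin gauge field. By gauge invariance the action depends only on $\rho=|\cH|$ and on the covariant derivative $\omega_\mu$ of the angle of $\cH$. Matching to Eq.~(\ref{Lq}) gives
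\begin{equation}
{\cal L}_q=V(\rho)+(\Delta+\Pi)(\partial\rho)^2
+\big[m_t^2(\Delta+\tfrac12)+m_t(2\Delta+2\Pi+T)\,\delta\rho\big]\omega^2 .
\label{polar}
\end{equation}
This form holds if one factor $\omega$ in the quadratic term, and both in the cubic term, are gradients of massless free fields. No other configuration is needed below. Inserting $\rho=m_t(1+\rho_1\eta+\frac12\rho_2\varphi^2)$ and $\omega=(\omega_0+\omega_1\eta)\partial\varphi$, we obtain
\begin{equation}
\Delta\kappa_H=\delta_t\big[\rho_1\omega_0^2\,T+2\rho_1(\omega_0^2-\rho_2)(\Delta+\Pi)
+2\omega_0\omega_1(\Delta+\tfrac12)\big].
\label{gen}
\end{equation}
At one loop this gives $\Delta\kappa_H^t=\xi\delta_tT$. Equation~(\ref{kh}) gives $\Delta\kappa_h^t=-\frac56\delta_t$, the known SM value~\cite{KS}.

In the soft region, Eq.~(\ref{Gg}) reads $-\frac N2{\rm Tr}(S\Sigma)$, where $\Sigma=-2g_s^2C_F\,G\,S_{\tilde g}$ is expanded in fields and derivatives. We use the same Feynman parameters as before and define
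\begin{equation}
\langle\phi\rangle_l=\Gamma(l+\ep)\int_0^1dz\,\phi(z)\,D_z^{-l-\ep}.
\end{equation}
Through dimension six,
\begin{align}
\Sigma/a={}&2\langle z\rangle_0\slashed\partial-e_1\ff-e_2(\Box\ff)
+2\langle z^2\bar z\rangle_1\slashed\partial^3-\langle z^2\rangle_1\{\slashed\partial,\mm^2\}\nonumber\\
&-\mg\langle z^2\bar z\rangle_2\{\slashed\partial^2,\ff\}+\mg\langle z^2\rangle_2\{\mm^2,\ff\}\\
&+\tfrac13\langle z^3\rangle_2(\slashed\partial\ff^2+\ff\slashed\partial\ff+\ff^2\slashed\partial)
-\tfrac13\mg\langle z^3\rangle_3\ff^3,\nonumber
\end{align}
with $e_1=2\mg\langle z\rangle_1$ and $e_2=\frac13\mg\langle z^3\rangle_2$. The operator $\slashed\partial$ acts on everything to its right.

Inside ${\rm Tr}(S\Sigma)$ an outermost $\slashed\partial$ can be replaced by $-\mm$, because the difference is scaleless. Derivatives between two fields are moved outwards with
\[
A\slashed\partial B+B\slashed\partial A=\tfrac12\{\slashed\partial,\{A,B\}\}
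+\tfrac12\gamma_\mu\big([A,\partial_\mu B]+[B,\partial_\mu A]\big).
\]
This turns $\Sigma$ into a shift of $\cH$ plus a left-handed gauge field. The pole of the first term cancels against $\delta\mm$ in Eq.~(\ref{ct}), and its finite part only rescales $\cH$.

For $\cF=x\cH$ the remaining effect is
\begin{equation}
\cH\to\cH\big[1-ae_1x+a\cY\cH^2\big]-ae_2\Box\cF,\qquad
\omega=\big[1-\tfrac12a\,\cC\,\cH^2\big]\partial\theta,
\label{shift}
\end{equation}
where
\begin{equation}
\begin{aligned}
\cY(x)&=2\langle z^3\rangle_1+2\mg\langle z^3\rangle_2\,x-\langle z^3\rangle_2\,x^2-\tfrac13\mg\langle z^3\rangle_3\,x^3,\\
\cC(x)&=2\langle z^2\bar z\rangle_1+2\mg\langle z^2\bar z\rangle_2\,x+\tfrac13\langle z^3\rangle_2\,x^2 .
\end{aligned}
\label{YC}
\end{equation}
The shift at constant fields is the gluino contribution to the pole mass, and we absorb it into $m_t$.

The field $\eta$ multiplies $\cH$ by $1+\xi\eta$ and changes $x$ by $\xi(y-x)\eta$. In the gauge field it appears through $\eta\partial\varphi$ and $-\varphi\partial\eta$. These differ by a gradient, which drops out of Eq.~(\ref{polar}) because $\Box\varphi=0$. Leaving aside the $e_2$ term, we therefore have
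\begin{equation}
\begin{aligned}
\rho_1&=\xi\big\{1-ae_1(y-x)+am_t^2[2\cY+(y-x)\cY']\big\},&\rho_2&=1+2am_t^2\cY,\\
\omega_1&=-\tfrac12\xi am_t^2[2\cC+(y-x)\cC'],&\omega_0&=1-\tfrac12am_t^2\cC ,
\end{aligned}
\end{equation}
where a prime now denotes $d/dx$. The $e_2$ term adds $-ae_2m_t\xi yM_H^2\eta$ to $\delta\cH_t$. It vanishes at zero momentum, so it contributes to $\Delta\kappa_H$ with the whole triangle of Eq.~(\ref{Lq}).

For $H$ we insert these quantities into Eq.~(\ref{gen}). For $h$ we insert Eq.~(\ref{shift}) into Eq.~(\ref{polar}) at zero momentum and use Eq.~(\ref{kh}). The ${\cal O}(a)$ terms are
\begin{align}
\Delta\kappa_h^{\rm soft}={}&aK\big[-3\cC\Delta+\tfrac12\cC+\tfrac23\cY\big],\label{softh}\\
\Delta\kappa_H^{\rm soft}={}&-a\xi\delta_tT\big[e_1(y-x)+e_2yM_H^2\big]\nonumber\\
&+a\xi K\Big\{[2\cY-\cC+(y-x)\cY']\,T-2(\cC+2\cY)(\Delta+\Pi)\nonumber\\
&\hspace{15mm}-[2\cC+(y-x)\cC'](\Delta+\tfrac12)-8e_2y\,\Delta\Big\}.\label{softH}
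\end{align}

\subsection{The higher-order production cross section}

The cross section is given by Eqs.~(\ref{sigma}) and (\ref{kappa}). For arbitrary $\mg/M$, the supersymmetric correction is obtained by inserting
\begin{equation}
\vec c_n=\vec c_n^{\,(1)}+a\Big[\vec c_n^{\,g}+\vec c_n^{\,q}+\vec c_n^{\,\rm ct}+\sum_{(\nu,j)}\vec c(\nu,j)\Big]
\label{total}
\end{equation}
into Eq.~(\ref{proj}), summing over $n$, and adding Eq.~(\ref{softh}) or (\ref{softH}). The inner sum runs over the rows of Table~\ref{tab1} with the given $n$.

This total is finite for $\ep\to0$. The residues of the graphs with $j=0$ and of the $\tau$ terms with $j=1,2$ are polynomials in $\mg$, and they cancel those of Eq.~(\ref{cct}). The remaining residues are the integrals of Eq.~(\ref{YC}). They add up to $3\cC$ for $h$, and to $4\cC+4\cY+(y-x)\cC'+8e_2y$ for $H$. These are minus the coefficients of $\Delta$ in Eqs.~(\ref{softh}) and (\ref{softH}). The cancellation tests 13 coefficients, each a function of $\mg/M$.

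For $\mg=M$ we have $e_1=1$, $e_2=\frac{1+\ep}{12}$ and
\[
\cC=\tfrac16+(1+\ep)\big(\tfrac x6+\tfrac{x^2}{12}\big),\qquad
\cY=\tfrac12+(1+\ep)\big(\tfrac x2-\tfrac{x^2}4\big)-(1+\tfrac32\ep)\tfrac{x^3}6 .
\]
The finite soft terms that contain none of $L$, $\Pi$, $T$ are then
\[
h:\ \tfrac5{12}-\tfrac1{12}x-\tfrac38x^2-\tfrac19x^3,\qquad
H:\ -\tfrac16-\tfrac{31}{12}x+\tfrac56x^2+x^3-\big(\tfrac{11}{12}+\tfrac14x\big)y .
\]
Adding Eqs.~(\ref{one}), (\ref{gluon}), (\ref{quartic}) and (\ref{hard}), and restoring $M$, we arrive at
\begin{align}
\Delta\kappa_h^{\rm SUSY}={}&K\Big[-\frac16+\frac{x^2}{12}-\frac{x^4}{60}\Big]\nonumber\\
&+aK\Big[-\frac{19}{18}-\frac{5x}{18}+\frac{x^2}3+\frac{7x^3}{60}-\frac{x^4}{360}-\frac{2+2x+x^2}{4}L\Big],
\label{resh}\\[2mm]
\Delta\kappa_H^{\rm SUSY}={}&\xi K\Big[-\frac23+\frac{x^2}6+\frac{xy}2-\frac{2x^3y}{15}\Big]
-a\xi\delta_tT\Big[y-x+\frac{yM_H^2}{12M^2}\Big]\nonumber\\
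&+a\xi K\big[A_0+A_LL+A_\Pi\Pi+A_TT\big].
\label{resH}
\end{align}
The functions $\Pi$ and $T$ are given in Eq.~(\ref{PT}), and
\begin{equation}
\begin{aligned}
A_0&=-\tfrac{37}6-\tfrac73x+\tfrac{61}{36}x^2+\tfrac{77}{180}x^3
+\big(-\tfrac{23}{18}+\tfrac{37}9x+\tfrac{77}{60}x^2-\tfrac{16}{45}x^3\big)y,\\
A_L&=-\tfrac83-\tfrac52x+\tfrac56x^2+\tfrac23x^3-\tfrac16(5+x)\,y,\\
A_\Pi&=-\tfrac73-\tfrac73x+\tfrac56x^2+\tfrac23x^3,\\
A_T&=\tfrac56+\tfrac13x-\tfrac1{12}x^2+\tfrac16x^3+\tfrac12(1-x-x^2)\,y .
\end{aligned}
\end{equation}

The ${\cal O}(a)$ terms are our main result. They can be added to a one-loop amplitude with full mass and gauge-coupling dependence, such as that of Ref.~\cite{HHW}. The squark loops must then use our $\overline{\rm DR}$ parameters, the quark loops must use the pole mass, and two-loop self-energies must be included at zero momentum only.

\section{Numerical evaluation}

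To show the size of the terms, we insert $M=\mg=1.5$~TeV, $m_t=173$~GeV, $\alpha_s=0.085$ and $M_H^2=12m_t^2$ ($M_H\approx600$~GeV) into Eqs.~(\ref{resh}) and (\ref{resH}). Then $a=0.0090$, $L=4.32$, $T=0.248+0.455i$, and $K$ is of order $10^{-4}$. Table~\ref{tab2} shows the results.

\begin{table}[ht]
\centering
\begin{tabular}{r|cc|cc}
&\multicolumn{2}{c|}{$\Delta\kappa_h^{\rm SUSY}/K$}&\multicolumn{2}{c}{coefficient of $\xi yK$ in $\Delta\kappa_H^{\rm SUSY}$}\\
$x$&one-loop&two-loop&one-loop&two-loop\\\hline
$-2$&$-0.100$&$-0.021$&$0.07$&$-0.20-0.31i$\\
$0$&$-0.167$&$-0.029$&$0$&$-0.21-0.31i$\\
$1$&$-0.100$&$-0.057$&$0.37$&$-0.18-0.31i$\\
$2$&$-0.100$&$-0.092$&$-0.07$&$-0.14-0.32i$
\end{tabular}
\caption{The one-loop and two-loop terms for the parameters given in the text. The $H$ terms shown are those not suppressed by $\cot\beta$; at large $\tan\beta$, $\xi y\to-\mu/M$.}
\label{tab2}
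\end{table}

\subsection{Light ${\cal CP}$-even Higgs-boson production}

In Table~\ref{tab2} the two-loop term has the same sign as the one-loop term. In our scheme it amounts to 17\% of the latter without stop mixing and to about 90\% at $x=2$, mainly through the logarithm. The relative change of the cross section, $2\Delta\kappa_h^{\rm SUSY}$, stays below $10^{-4}$. This supports at two loops the finding of Ref.~\cite{Peskin} that MSSM loop effects on the $hWW$ coupling are too small for the planned Higgs factories.

\subsection{Heavy ${\cal CP}$-even Higgs-boson production}

The one-loop squark term is real and falls as $1/M^2$. At two loops neither property holds. For $M\to\infty$ at fixed mass ratios,
\begin{equation}
\Delta\kappa_H^{\rm SUSY}\to\frac{\alpha_s}{3\pi}\,\frac{e_1\,\mu}{M\sin^2\beta}\,\delta_t\,T .
\label{nondec}
\end{equation}
This term is the familiar gluino threshold correction to a Yukawa coupling~\cite{HRS}, here inserted into the top-quark triangle. It accounts for $-0.17-0.31i$ of each entry in the last column of Table~\ref{tab2}. The other two-loop terms reach about $0.05$ in magnitude. At $x=\pm2$ they alone are about half as large as the one-loop term.

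A one-loop calculation therefore does not describe the supersymmetric part of $\Delta\kappa_H$ for TeV-scale squarks. The absolute effect nevertheless remains small. With $\sigma^0_{\rm SM}$ of order 10~fb, the observability limit of $0.01$~fb adopted in Ref.~\cite{HHW} requires $|\kappa_H|\gtrsim10^{-2}$, even with polarized beams. For $|\mu|\sim M$ the entries of Table~\ref{tab2} are more than two orders of magnitude below this.

\subsection{Comparison with existing results}

\begin{itemize}
\item The one-loop term of Eq.~(\ref{resh}) agrees with the gaugeless limit of the stop Wilson coefficients of Ref.~\cite{HLM}, which enter in the combination $c_H-c_R$.

\item The $p^0$ term of Eq.~(\ref{graph}), together with the gluon, quartic and counter-term contributions, gives the hard part of the quartic Higgs potential. For $\mg=M$, and in units of $N\hat m_t^4/16\pi^2$, its $x$-dependent part is
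\[
x^2-\tfrac1{12}x^4+a\big(-4x+2x^2+\tfrac23x^3-\tfrac16x^4\big).
\]
Substituting $\hat m_t=m_t^{\overline{\rm MS}}[1+a(x-1)]$ turns the two-loop term into
\[
\tfrac a3\big(-12x-6x^2+14x^3+\tfrac12x^4-x^5\big).
\]
This is the threshold correction of Ref.~\cite{BGSS}. The agreement tests signs, normalizations and finite parts.

\item The genuine correction of Ref.~\cite{HHW} omits the wave-function term $\delta Z_n$ of Eq.~(\ref{kh}), which is placed in the Born amplitude there. With subtraction at the scale $m_t$, Eqs.~(\ref{blind}) and (\ref{polar}) give for this part of the correction to $\sigma_h$ the value $\delta_t(x^2/3-3)$. This is about $-2.9\%$ for $x=0$ and $-1.6\%$ for $x=2$. These values match the bands of 2--5\% and 1--2\% reported there for the no-mixing and $m_h^{\rm max}$ scenarios. The $x^2$ term is the non-decoupling sfermion effect observed in Ref.~\cite{HHW}. It is cancelled exactly by $\delta Z_n$ and is absent from the full cross section.

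\item Through Eq.~(\ref{kh}), the result for $h$ could also be assembled from the two-loop self-energies of Refs.~\cite{rho,mhp}. We are not aware that this has been done. The result for $H$ involves a three-point function at $M_H\gtrsim m_t$, which those self-energies do not determine.
\end{itemize}

\section{Conclusions}

We have calculated the ${\cal O}(\alpha_t\alpha_s)$ squark and gluino corrections to the production of both ${\cal CP}$-even MSSM Higgs bosons in $WW$ fusion, beyond the $\aeff$ approximation. For heavy squarks this brings the vertex corrections to the same order in $\alpha_s$ as the two-loop propagator corrections. The result for general gluino mass follows from Eq.~(\ref{total}). For $\mg=M$ it takes the explicit form of Eqs.~(\ref{resh}) and (\ref{resH}).

For $h$, the two-loop terms can nearly double the supersymmetric correction, which remains far below the expected experimental accuracy. For $H$, they can be larger than the supersymmetric one-loop term, have an imaginary part above the $t\bar t$ threshold, and do not vanish for $M\to\infty$. They are still too small to extend the collider reach.

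The calculation assumes the gaugeless limit, a common soft mass and $m_t,M_H\ll M$, and it omits the bottom Yukawa coupling. It therefore does not apply to the scenario with $M=350$~GeV in which Ref.~\cite{HHW} found an enhanced $H$ cross section. A two-loop treatment of that region would require the full dependence on $M_H/M$.

\end{document}
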